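\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathbb G}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\ot}{\otimes}
\newcommand{\vot}{\bar\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\topone}{Z_t^{(l)}(A^{**})}
\newcommand{\toptwo}{Z_t^{(r)}(A^{**})}

\begin{document}

\title[Topological centres and co-amenability]{Topological centres,
multipliers, and co-amenability of quantum groups with compact open
subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the topological centre problem for second countable locally
compact quantum groups $\G$ with a compact open quantum subgroup. This
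class contains the discrete and the compact quantum groups and their
Drinfeld doubles. We prove that $L_1(\G)$ is strongly Arens irregular
if and only if $\G$ is co-amenable, and that this happens exactly when
$L_1(\G)$ is closed in its multiplier algebra. No Kac type assumption
is made. In particular, the convolution algebra of every countable
discrete quantum group is strongly Arens irregular. This contradicts an
announced counterexample for the dual of $SU(3)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a Banach algebra. The topological centres $\topone$ and
$\toptwo$ measure how far the two Arens products on $A^{**}$ are from
being separately weak$^*$ continuous. Both contain $A$, and $A$ is
called \emph{strongly Arens irregular} if both are equal to $A$. Lau
and Losert \cite{LL88} proved that every group algebra $L_1(G)$ has
this property. For the Fourier algebra $A(G)$, they proved it for
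several classes of amenable groups, among them the discrete ones and
certain infinite products of compact groups \cite{LL93,LL05}. Losert
\cite{Lo16} showed that it fails for discrete groups containing a
non-abelian free group.

These results are instances of one problem, which asks for the
topological centres over $A=L_1(\G)$, where $\G$ is a locally compact
quantum group. Hu, Neufang and Ruan \cite{HNR} approached it through
multipliers. For $\G$ co-amenable and $A$ separable, their Theorem 34
(cf.\ also Lau-\"Ulger \cite{LU}) reduces the equality $\topone=A$ to
the inclusion
\begin{equation}\label{incl}
\topone\cdot A\subseteq A .
\end{equation}
This settles the compact co-amenable case. It leaves open when
\eqref{incl} holds for non-compact $\G$, and what happens without
co-amenability. We answer both questions for every second countable
$\G$ with a compact open quantum subgroup. Our main conclusions are the
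following.

\begin{itemize}
\item The inclusion \eqref{incl} always holds (Theorem \ref{centre}).
\item \emph{$L_1(\G)$ is strongly Arens irregular if and only if $\G$
is co-amenable.} This is also equivalent to $L_1(\G)$ being closed in
its multiplier algebra (Theorem \ref{main}). The latter equivalence is
a quantum group form of a theorem of Losert \cite{Lo84}.
\item Every countable discrete quantum group has a strongly Arens
irregular convolution algebra (Corollary \ref{discrete}). This includes
$A(SU(3))$, contrary to an announcement on which \cite[Section 6]{HNR}
relies (see Remark \ref{su3}).
\end{itemize}

The paper has the following plan. Section 2 fixes the notation and
collects the results that we use. Section 3 describes the quantum
homogeneous spaces of a compact open subgroup. Its first result is a
von Neumann algebraic counterpart of work of Landstad-Van Daele
\cite{LVD} on algebraic quantum groups (cf.\ also \cite{KKS}).

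In Section 4, we prove \eqref{incl} by a factorization argument in the
spirit of Neufang \cite{Ne}. For a group, factorization comes from
translating to infinity and back. For a quantum group, translation by a
distant irreducible representation can be undone by its conjugate only
on an entangled vector, whose Schmidt rank is unbounded. The main new
step replaces this vector by random product vectors, with a loss
independent of its rank.

Section 5 treats the converse. If $\G$ is not co-amenable, we construct
functionals whose multiplier norm is much smaller than their norm, and
from them a non-zero left annihilator of $A^{**}$. Random signs were
used for similar purposes on discrete groups (cf.\ \cite{Bo,Lo16}).
Here the Haar state need not be a trace, and the signs have to be
placed on typical spectral subspaces of the modular matrices, a device
borrowed from information theory.

Section 6 contains applications and a list of what remains open.

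\section{Preliminaries}

Throughout, $\G=(M,\Gamma,\varphi,\psi)$ is a locally compact quantum
group in the sense of Kustermans-Vaes \cite{KV1,KV2}, and
$A=L_1(\G)=M_*$ has the product $f\star g=(f\ot g)\Gamma$. \emph{We
assume that $A$ is separable}, i.e., that $\G$ is second countable.
The algebra $A$ is faithful \cite[Proposition 1]{HNR}. The quantum
group is \emph{co-amenable} if $A$ has a bounded approximate identity
(BAI); a bounded left approximate identity suffices
\cite[Theorem 3.1]{BT}. All numbered references to \cite{HNR} are to
its 2006 preprint version.

For $f\in A$, $x\in M$ and $m,n\in A^{**}$, we put
$$x\cdot f=(f\ot\iota)\Gamma(x),\qquad
\langle n\cdot x,f\rangle=\langle n,x\cdot f\rangle,\qquad
\langle m\cdot n,x\rangle=\langle m,n\cdot x\rangle .$$
The centre $\topone$ consists of those $m$ for which $n\mapsto m\cdot
n$ is weak$^*$-weak$^*$ continuous, and $\toptwo$ is defined
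symmetrically with the other Arens product. The map $l_f(g)=f\star g$
belongs to the left multiplier algebra $LM(A)$, and
$\|l_f\|=\sup_{\|x\|\le1}\|x\cdot f\|$.

Let $M$ act on the GNS space $H$ of $\varphi$, with GNS map $\Lambda$,
and write $\omega_{\xi,\eta}(x)=\langle x\xi,\eta\rangle$ and
$\omega_\xi=\omega_{\xi,\xi}$. Let $R$, $S$ and $\tau$ be the unitary
antipode, the antipode and the scaling group. We take
$\psi=\varphi\circ R$, and denote the modular groups of $\varphi$ and
$\psi$ by $\sigma$ and $\sigma'$. The following facts are in
\cite{KV1,KV2}. For every normal state $\omega$ and $x\in M^+$,
\begin{equation}\label{inv}
\varphi((\omega\ot\iota)\Gamma(x))=\varphi(x),\qquad
\psi((\iota\ot\omega)\Gamma(x))=\psi(x).
\end{equation}
The fundamental unitary $W\in M\vot B(H)$ satisfies
$\Gamma(x)=W^*(1\ot x)W$ and
\begin{equation}\label{W}
(\omega\ot\iota)(W^*)\Lambda(a)=\Lambda((\omega\ot\iota)\Gamma(a))
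\qquad(\omega\in A,\ \varphi(a^*a)<\infty).
\end{equation}
The map $S$ is injective, and
$S((\iota\ot\nu)W)=(\iota\ot\nu)(W^*)$ for $\nu\in B(H)_*$. Finally,
$\Gamma R$ is the flip of $(R\ot R)\Gamma$, and
\begin{equation}\label{mod}
\Gamma\tau_t=(\tau_t\ot\tau_t)\Gamma,\quad
\Gamma\sigma_t=(\tau_t\ot\sigma_t)\Gamma,\quad
\Gamma\sigma'_t=(\sigma'_t\ot\tau_{-t})\Gamma .
\end{equation}
The anti-automorphism $f\mapsto f\circ R$ of $A$ interchanges the two
topological centres, so we only consider the left one.

\begin{definition}
{\rm A \emph{compact open quantum subgroup} $\K$ of $\G$ is given by a
non-zero central projection $q\in M$ such that $\varphi(q)<\infty$ and
$$\Gamma(q)(q\ot1)=\Gamma(q)(1\ot q)=q\ot q .$$}
\end{definition}

We fix such a $q$ and normalize $\varphi(q)=1$. By
Kalantar-Kasprzak-Skalski \cite{KKS}, we have $R(q)=\tau_t(q)=q$, and
$L_\infty(\K)=qM$ with $\Gamma_\K=(q\ot q)\Gamma(\cdot)$ is a compact
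quantum group with Haar state $h=\varphi(q\,\cdot)=\psi(q\,\cdot)$. We
regard $L_1(\K)$ as a subalgebra of $A$. Put $Q=\Gamma(q)$,
$\alpha(x)=(q\ot1)\Gamma(x)$, and
$$N_l=\{x\in M:\alpha(x)=q\ot x\},\qquad
N_r=\{x\in M:\Gamma(x)(1\ot q)=x\ot q\}.$$
Then $R(N_l)=N_r$, $\Gamma(N_r)\subseteq M\vot N_r$, and $Q\in N_l\vot
N_r$. The maps $E_l=(h\ot\iota)\Gamma$ and $E_r=(\iota\ot h)\Gamma$
are commuting normal conditional expectations onto $N_l$ and $N_r$. By
\eqref{inv}, $\varphi E_l=\varphi$ and $\psi E_r=\psi$, so both are
faithful. In particular, $\alpha$ is injective, and therefore
\begin{equation}\label{dense}
L_1(\K)\star A\ \text{ spans a dense subspace of }A .
\end{equation}
It follows that $\G$ is co-amenable if $\K$ is.

We also need the Peter-Weyl theory of $\K$ (cf.\ \cite{NT}). Each
irreducible unitary corepresentation $\pi$ has a matrix
$(u_{ij})=(u^\pi_{ij})$ and numbers $F_i=F_i^\pi>0$ with
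$d_\pi=\sum_iF_i=\sum_iF_i^{-1}$ such that
\begin{equation}\label{schur}
h(u_{ij}^*u_{kl})=\frac{\delta_{ik}\delta_{jl}}{d_\pi F_i},\qquad
h(u_{ij}u_{kl}^*)=\frac{\delta_{ik}\delta_{jl}F_j}{d_\pi}.
\end{equation}
These expressions vanish for coefficients of inequivalent
corepresentations. The matrix $(F_i^{1/2}F_j^{-1/2}u_{ij}^*)$ is
unitary; it is the conjugate $\bar\pi$, with $F_i^{\bar\pi}=F_i^{-1}$.
The unitary antipode of $\K$ maps $u_{jk}$ to
$(F_k/F_j)^{1/2}u_{kj}^*$. The diagonal matrices $(F_i)$ extend to all
finite dimensional corepresentations, compatibly with direct sums and
tensor products. The coefficients $u_{ij}^\pi$ span a dense
$*$-subalgebra of the reduced $C^*$-algebra $C(\K)\subseteq qM$, and
the functionals $h(\,\cdot\,u^\pi_{ij})$ span a dense subspace of
$L_1(\K)$.

The next lemma is the dual form of the non-commutative Khintchine
inequality of Lust-Piquard and Pisier \cite{LP}. We include the short
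proof of Haagerup-Musat \cite{HM}. Here and below, $\E$ denotes the
average over independent uniform signs $\eps_j=\pm1$.

\begin{lemma}\label{lift}
Let $\mathcal X$ be a norm closed space of operators between two
Hilbert spaces with $\mathcal X\mathcal X^*\mathcal X\subseteq\mathcal
X$. Let $X_1,\dots,X_n\in\mathcal X$ satisfy $\sum X_j^*X_j\le1$ and
$\sum X_jX_j^*\le1$. Then there is a map $X:\{\pm1\}^n\to\mathcal X$
with $\|X(\eps)\|\le2$ and $\E\,\eps_jX(\eps)=X_j$ for all $j$.
\end{lemma}

\begin{proof}
Put $Y=\sum\eps_jX_j$. Expanding, and using $T^2+T^{*2}\le TT^*+T^*T$
for $T=X_i^*X_j$, we get $\E(Y^*Y)^2\le3$. Likewise $\E(YY^*)^2\le3$.
Let $Z=Y\min(1,|Y|^{-1})\in\mathcal X$, so that $\|Z\|\le1$. Since
$(t-1)_+\le t^2/4$, both $\E(Y-Z)^*(Y-Z)$ and $\E(Y-Z)(Y-Z)^*$ are at
most $1/4$. By Bessel's inequality, the elements
$2(X_j-\E\,\eps_jZ)$ again satisfy the hypothesis. Iterate, and sum
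the geometric series.
\end{proof}

\section{Homogeneous spaces of compact open quantum subgroups}

For a group, $Q$ is the diagonal in the product of the two coset
spaces. We show that, in general, it is a direct sum of rank one
projections onto entangled vectors. For a vector $\xi$, we write
$\xi\xi^*$ for the operator $\langle\,\cdot\,,\xi\rangle\xi$.

\begin{proposition}\label{structure}
There are a countable set $\Sigma$ and identifications
$N_l=\prod_{s\in\Sigma}B(H_s)$ and $N_r=\prod_{s\in\Sigma}B(H'_s)$
with the following properties.

(i) $Q=\sum_s\vartheta_s\vartheta_s^*$, where
$\vartheta_s=\sum_j\lambda_{sj}^{1/2}\,\xi_{sj}\ot\xi'_{sj}$ for
orthonormal bases $(\xi_{sj})_j$ of $H_s$ and $(\xi'_{sj})_j$ of
$H'_s$, and numbers $\lambda_{s1}\ge\lambda_{s2}\ge\dots>0$ with sum
$1$.

(ii) $\varphi(y)=\sum_{s,j}\lambda_{sj}^{-1}\langle
y\xi'_{sj},\xi'_{sj}\rangle$ for all $y\in N_r^+$.
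\end{proposition}

\begin{proof}
For $y\in N_r^+$, we have $y\ot q\le\Gamma(y)$. So \eqref{inv} and
symmetry give
\begin{equation}\label{norm}
\|y\|\le\varphi(y)\quad(y\in N_r^+),\qquad
\|x\|\le\psi(x)\quad(x\in N_l^+).
\end{equation}
For normal states $\omega$, the elements $(\omega\ot\iota)Q\in N_r$
have $\varphi$-weight $1$. Their supports have supremum $1$, since
$(\iota\ot\omega)Q\ne0$ for every $\omega$ by \eqref{inv}. Thus the
projections of finite weight in $N_r$ have supremum $1$. By
\eqref{norm}, each of them is a finite sum of minimal projections.
Hence $N_r=\prod_tB(H'_t)$, and the subspaces
$\mathcal D_t=\{b\in H'_t:\varphi(bb^*)<\infty\}$ are dense. Applying
$R$, we get $N_l=\prod_sB(H_s)$. Write $Q=(Q_{st})$ accordingly.

Let $e\in N_r$ be a projection with $\varphi(e)<\infty$. We claim that
\begin{equation}\label{move}
Q(1\ot e)=Q(\kappa\ot1)\quad\text{for some }\kappa\in N_l .
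\end{equation}
Put $\Omega=\Lambda(q)$. For $b\in qM$, \eqref{W} gives
$(\iota\ot\omega_{\Lambda(e),\Lambda(b)})(W^*)=h(b^*)e$. Since $S$ is
injective, $(\iota\ot\omega_{\Lambda(e),\Lambda(b)})(W)=0$ whenever
$h(b)=0$. So, with $\kappa=(\iota\ot\omega_{\Lambda(e),\Omega})(W)$,
we have $(1\ot q)W(\zeta\ot\Lambda(e))=\kappa\zeta\ot\Omega$, that is,
$$Q(\zeta\ot\Lambda(e))=W^*(\kappa\zeta\ot\Omega)\qquad(\zeta\in H).$$
Pairing the first leg with $\zeta'\in H$ and using \eqref{W}, we obtain
$(\omega_{\zeta,\zeta'}\ot\iota)(Q)\,e=
(\omega_{\kappa\zeta,\zeta'}\ot\iota)(Q)$. Hence $Q(1\ot
e)=Q(\kappa\ot1)$. Applying $E_l\ot\iota$, we may take $\kappa\in
N_l$. This proves \eqref{move}. By means of $R$, the same statement
holds with the two legs interchanged.

Let $\vartheta\ne0$ be in the range of $Q_{st}$. We call the vectors
$(a^*\ot1)\vartheta\in H'_t$ and $(1\ot b^*)\vartheta\in H_s$ its
right and left slices. For a unit vector $b\in\mathcal D_t$, the
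adjoint of \eqref{move} gives $x\in B(H_s)$ such that
\begin{equation}\label{slices}
(1\ot bb^*)\vartheta'=(x\ot1)\vartheta'
\quad\text{for all $t'$ and all $\vartheta'$ in the range of
$Q_{st'}$}.
\end{equation}
If $(1\ot b^*)\vartheta\ne0$, it follows that $b$ is a right slice of
$\vartheta$. Such vectors $b$ span $\mathcal D_t$. So the right slices
of $\vartheta$ contain $\mathcal D_t$. By symmetry, its left slices
are dense in $H_s$.

Now fix $b$ and $x$ as in \eqref{slices}, and let $\vartheta'\neq0$ be
in the range of $Q_{st'}$. By density of the left slices, the range of
$x$ equals $\mathbb C(1\ot b^*)\vartheta\ne0$. It also equals $\mathbb
C(1\ot b^*)\vartheta'$, which is $0$ if $t'\ne t$. So $t'=t$, and
$(1\ot b^*)(\vartheta'-c\vartheta)=0$ for some scalar $c$. The right
slices of $\vartheta'-c\vartheta$ are then not dense, so
$\vartheta'=c\vartheta$. Thus each row of $(Q_{st})$ has at most one
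non-zero entry, which has rank one. By symmetry, the same holds for
columns, and by \eqref{inv} no row or column vanishes. The Schmidt
decomposition now gives (i).

Finally, if $b=(a^*\ot1)\vartheta_s$, then $bb^*=(\omega_a\ot\iota)Q$,
and so
$$\varphi(bb^*)=\|a\|^2=\sum_j\lambda_{sj}^{-1}
|\langle b,\xi'_{sj}\rangle|^2.$$
If $b$ is not a right slice of $\vartheta_s$, then the first and last
expressions are both infinite. Every element of $N_r^+$ is a sum of
operators $bb^*$, and (ii) follows.
\end{proof}

\begin{proposition}\label{infinite}
If $\G$ is not compact, then $\Sigma$ is infinite.
\end{proposition}

\begin{proof}
By \eqref{mod}, $N_r$ is invariant under $\tau$ and $\sigma'$. For
$y\in N_r$, we also get $\Gamma(\sigma_t(y)-\tau_t(y))(1\ot q)=0$, so
$\sigma_t=\tau_t$ on $N_r$. Thus $\tau$ is the modular group of
$\varphi|_{N_r}$.

Suppose that $\Sigma$ is finite. Then
$\phi(y)=\sum_{s,j}\lambda_{sj}\langle y\xi'_{sj},\xi'_{sj}\rangle$ is
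a faithful normal positive functional on $N_r$. By Proposition
\ref{structure}(ii), its modular group is $(\tau_{-t})$. So $h\ot\phi$
on $qM\vot N_r$ has modular group $(\sigma'_t\ot\tau_{-t})$. By
\eqref{mod}, the faithful functional $(h\ot\phi)\alpha$ on $N_r$ has
modular group $\sigma'$. The weight $\psi|_{N_r}$ is semifinite,
because $\psi E_r=\psi$, and it has the same modular group. The two
weights therefore differ by a density affiliated with the centre of
$N_r$ (cf.\ \cite[Section VIII.3]{Ta}). This centre is finite
dimensional, so $\psi(1)<\infty$ and $\G$ is compact.
\end{proof}

From here to the end of the section, $\G$ is non-compact and
$\Sigma=\mathbb N$. Let $e^s_{jk}\in N_l$ and $e'^s_{jk}\in N_r$ be
the matrix units for the bases above, and put $e_s=e^s_{11}$,
$e'_s=e'^s_{11}$, and
$$V_s=\sum_j\lambda_{sj}^{1/2}\,e^s_{j1}\ot e'^s_{j1}\in N_l\vot
N_r.$$
Then $V_s^*V_s=e_s\ot e'_s$ and $\sum_sV_sV_s^*=Q$. We say that a
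vector is \emph{standard of index $s$} if it equals
$V_s(\zeta\ot\eta)$ for unit vectors $\zeta\in e_sH$ and $\eta\in
e'_sH$.

\begin{lemma}\label{vectors}
There are standard vectors $\Theta_s$ of index $s$ with
$\omega_{\Theta_s}\circ\Gamma=h$. If $b=u^\pi_{ij}$, then there is an
integer $D$ such that, for every $s$,
$$\Gamma(b)\Theta_s=\sum_{a=1}^{D}c_{sa}\Theta_{sa},$$
where $|c_{sa}|\le1$, $\Theta_{sa}$ is standard of some index
$t(s,a)$, and $t(s,a)\to\infty$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Choose a unit vector $\zeta\in e_sH$ and put
$\Theta_s=W^*(\zeta\ot\Lambda(q))$. Then
$\omega_{\Theta_s}\circ\Gamma=h$. Since
$Q(e_s\ot1)=\lambda_{s1}^{1/2}V_s(1\ot e'_s)$, \eqref{W} gives
$\Theta_s=V_s(\zeta\ot\lambda_{s1}^{1/2}\Lambda(e'_s))$. This vector
is standard, because $\varphi(e'_s)=\lambda_{s1}^{-1}$.

For the second assertion, we adapt Boca's multiplicity bound
\cite{Boca}. Let $\mathcal E_{ts}$ be the space of tuples $T=(T_i)$ in
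$e_tMe_s$ with $\alpha(T_i)=\sum_ku_{ik}\ot T_k$ for all $i$. For
$T,T'\in\mathcal E_{ts}$, unitarity of $\pi$ and $\bar\pi$ shows that
$\sum_iT_i^*T'_i$ and $\sum_iF_iT_iT'^*_i$ lie in $N_l$. They are
therefore multiples of $e_s$ and of $e_t$, respectively. The second
expression defines an inner product on $\mathcal E_{ts}$.

Fix $s$, and let $T^1,\dots,T^m$ be a union of orthonormal families
from the spaces $\mathcal E_{ts}$, with $t$ varying. For tuples
belonging to $t\neq t'$, the second expression lies in
$e_tN_le_{t'}=0$. Hence the matrix $(F_i^{1/2}T_i^a)_{a,i}$ is a
partial isometry, and $\sum_aT_i^{a*}T_i^a\le F_i^{-1}e_s$ for each
$i$. On the other hand, $\sum_iT_i^{a*}T_i^a=g_ae_s$ with
$g_a\ge\max_i\|T_i^a\|^2\ge1/d_\pi$. Summing, we get $m\le d_\pi^2$.
Thus
$$\sum_t\dim\mathcal E_{ts}\le d_\pi^2 .$$

We have $(\alpha\ot\iota)\Gamma(u_{ij})=\sum_ku_{ik}\ot\Gamma(u_{kj})$
and $(\alpha\ot\iota)V_t=q\ot V_t$. So, for $\nu\in A$, the tuple
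$((\iota\ot\nu)(V_t^*\Gamma(u_{ij})V_s))_i$ belongs to $\mathcal
E_{ts}$. Consequently, $V_t^*\Gamma(b)V_s$ is a sum of at most
$\dim\mathcal E_{ts}$ elementary tensors. The vector
$V_t^*\Gamma(b)\Theta_s\in e_tH\ot e'_tH$ therefore has Schmidt rank
at most $\dim\mathcal E_{ts}$, and it has norm at most $1$. Since
$\Gamma(b)=\sum_tV_tV_t^*\Gamma(b)$, we obtain the decomposition, with
any integer $D\ge d_\pi^2$. (We pad it with zero multiples of
$\Theta_s$.) The same argument for $b^*$ shows that, for fixed $t$,
$V_t^*\Gamma(b)V_s\ne0$ for only finitely many $s$. Hence
$t(s,a)\to\infty$.
\end{proof}

\section{Multipliers at infinity and topological centres}

Until Theorem \ref{centre}, we assume that $\G$ is non-compact. Let
$z_k\in N_l$ be the central projection onto $\prod_{s>k}B(H_s)$. For
$f\in A$, define
$$|f|_k=\sup\{\|f\star\omega_{\zeta,\zeta'}\|:\ \zeta,\zeta'\in z_kH,\
\|\zeta\|,\|\zeta'\|\le1\},\qquad |f|_\infty=\lim_k|f|_k .$$
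The seminorm $|f|_\infty$ is the norm of the multiplier $l_f$ at
infinity. Our aim is to bound it from below. We fix the projections
$p_n=\sum_{s,j\le n}e'^s_{jj}\in N_r$. They increase to $1$, and
$\varphi(p_n)<\infty$.

Let $p=p_n$. A finite sum $\Xi=\sum_j\zeta_j\ot\eta_j$ in $H\ot H$ is
called \emph{$(k,p)$-admissible} if the $\eta_j$ are orthonormal, the
$\zeta_j$ lie in $z_kH$, and
$$\sum_j\|\zeta_j\|^2\le1,\qquad
\sum_j(\iota\ot\omega_{\eta_j})\Gamma(p)\le1 .$$
The following lemma replaces entangled vectors by product vectors. Its
constant does not depend on the number of terms.

\begin{lemma}\label{admissible}
If $\Xi$ and $\Xi'$ are $(k,p)$-admissible, then, for $f\in A$ and
$x\in M$,
$$|(f\star(\omega_{\Xi,\Xi'}\circ\Gamma))(pxp)|\le4|f|_k\|x\|.$$
\end{lemma}

\begin{proof}
Write $\Xi=\sum_j\zeta_j\ot\eta_j$ and $\Xi'=\sum_i\zeta'_i\ot\eta'_i$.
Define $X_j\in M\vot B(\mathbb C,H)$ by $X_j\xi=\Gamma(p)(\xi\ot\eta_j)$,
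and define $X'_i$ in the same way from $\eta'_i$. Orthonormality gives
$\sum X_jX_j^*\le1$, and admissibility gives $\sum X_j^*X_j\le1$. Let
$X(\eps)$ and $X'(\eps')$ be provided by Lemma \ref{lift}, with
independent signs. Put $\zeta(\eps)=\sum\eps_j\zeta_j$ and
$\zeta'(\eps')=\sum\eps'_i\zeta'_i$. By co-associativity,
\begin{align*}
(f\star(\omega_{\Xi,\Xi'}\circ\Gamma))(pxp)
&=\sum_{i,j}(f\star\omega_{\zeta_j,\zeta'_i})(X'^*_i\Gamma(x)X_j)\\
&=\E\,(f\star\omega_{\zeta(\eps),\zeta'(\eps')})
\bigl(X'(\eps')^*\Gamma(x)X(\eps)\bigr).
\end{align*}
The operator $X'(\eps')^*\Gamma(x)X(\eps)$ lies in $M$ and has norm at
most $4\|x\|$. Since $\E\|\zeta(\eps)\|\le1$ and
$\E\|\zeta'(\eps')\|\le1$, the assertion follows.
\end{proof}

\begin{proposition}\label{key}
Let $\omega=h(\,\cdot\,u^\pi_{ij})$ and $\delta>0$. There is a
constant $C$ such that
$$\|f\star\omega\|\le C|f|_\infty+\delta\|f\|\qquad(f\in A).$$
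\end{proposition}

\begin{proof}
Put $b=u_{ij}^\pi$, and use the notation of Lemma \ref{vectors}, with
$\Theta_{s0}=\Theta_s$ and $t(s,0)=s$. For every $s$,
$$\omega=\omega_{\Gamma(b)\Theta_s,\Theta_s}\circ\Gamma .$$
Set $\lambda_{tj}=0$ for $j>\dim H_t$. Passing to a subsequence of the
indices $s$, we may assume that $\lambda_{t(s,a),j}$ converges to some
$\mu_{aj}$ for all $0\le a\le D$ and all $j$. Then
$\sum_j\mu_{aj}\le1$. Fix $0<\theta<1/2$, and choose $r\geq1$ with
$\sum_{j>r}\mu_{aj}<\theta^2$ for all $a$. The number $r$ will not
depend on $f$, $k$ or $p$.

Fix $k$ and $p=p_n$, and choose an integer $r'\ge\max(r,\varphi(p))$.
Take $s$ so large that, for all $a$, the index $t=t(s,a)$ satisfies
$t>k$ and $\sum_{r<j\le r'}\lambda_{tj}<\theta^2$. Write
$$\Theta_{sa}=\sum_j\lambda_{tj}^{1/2}\,e^t_{j1}\zeta\ot\eta_j,\qquad
\eta_j=e'^t_{j1}\eta .$$
Each single term of this sum is $(k,p)$-admissible. We claim that so is
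the sum over any finite set $J$ of indices $j>r'$. Indeed,
$\lambda_{tj}\le1/j\le1/\varphi(p)$ for these $j$. So Proposition
\ref{structure}(ii) gives
$\sum_{j\in J}\omega_{\eta_j}\le\varphi/\varphi(p)$ on $N_r^+$. Since
$\Gamma(p)\in M\vot N_r$, \eqref{inv} yields
$\sum_{j\in J}(\iota\ot\omega_{\eta_j})\Gamma(p)\le1$, as claimed.

Thus each $\Theta_{sa}$ is within $2\theta$ of a sum of at most $r+1$
admissible vectors: the first $r$ terms, and one long block of terms
with $j>r'$. By sesquilinearity and Lemma \ref{admissible},
$$|(f\star\omega)(pxp)|\le
\bigl(4D(r+1)^2|f|_k+6D\theta\|f\|\bigr)\|x\|.$$
Let $n\to\infty$ and $k\to\infty$, and take $6D\theta\le\delta$.
\end{proof}

We show next that a single element of $M$ detects the seminorm
$|\cdot|_\infty$.

\begin{lemma}\label{single}
There is $y\in M$ with $\|y\|\le1$ such that $|f|_\infty\le\|y\cdot
f\|$ for all $f\in A$.
\end{lemma}

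\begin{proof}
We first prove that $\|az_k\|\to0$ whenever $a\in N_r^+$ and
$\varphi(a)<\infty$. The elements $c_n=E_r(R(p_n))$ lie in $N_l\cap
N_r$ and increase to $1$, and $\psi(c_n)<\infty$. By Proposition
\ref{structure}(ii), $a$ is of trace class on $\bigoplus_sH'_s$, so
$\|a-ac_n\|\to0$. For fixed $n$, \eqref{norm} gives
$\|c_nz_k\|\le\psi(c_nz_k)\to0$. This proves the assertion.

Now let $f=\omega_{\xi,\xi'}\in A$ and $p=p_n$. Apply the assertion to
$(\omega_\xi\ot\iota)\Gamma(p)$ and
$(\omega_{\xi'}\ot\iota)\Gamma(p)$. By the Cauchy-Schwarz inequality,
the functionals $g=f\star\omega_{\zeta,\zeta'}$ occurring in the
definition of $|f|_k$ satisfy
$$\|g(\,\cdot\,p)\|+\|g(p\,\cdot\,)\|\longrightarrow0
\quad\text{uniformly as }k\to\infty .$$

Let $(f_l)$ be a dense sequence in $A$ in which every term occurs
infinitely often. We choose inductively $v_l\in A$ with $\|v_l\|\le1$
and integers $n_0<n_1<\cdots$. Given $n_{l-1}$, choose $v_l$ so that
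$g_l=f_l\star v_l$ satisfies
$$\|g_l\|\ge|f_l|_\infty-1/l,\qquad
\|g_l(\,\cdot\,p_{n_{l-1}})\|+\|g_l(p_{n_{l-1}}\,\cdot\,)\|\le1/l .$$
Then choose $n_l$ so that $\|g_l-g_l(p_{n_l}\cdot p_{n_l})\|\le1/l$.
The projections $r_l=p_{n_l}-p_{n_{l-1}}$ are orthogonal, and
$\|g_l-g_l(r_l\cdot r_l)\|\le2/l$. Pick contractions $y_l\in r_lMr_l$
norming $g_l(r_l\cdot r_l)$, and put $y=\sum_ly_l$. Then
$$\|y\cdot f_l\|\ge|g_l(y)|\ge|f_l|_\infty-5/l .$$
The lemma follows by density.
\end{proof}

\begin{theorem}\label{centre}
Let $\G$ have a compact open quantum subgroup. Then $\topone\cdot
A\subseteq A$. Consequently, $m\in A^{**}$ belongs to $\topone$ if and
only if there is $\mu\in LM(A)$ with $m\cdot n=\mu^{**}(n)$ for all
$n\in A^{**}$.
\end{theorem}

\begin{proof}
Let $m\in\topone$. By \eqref{dense}, it suffices to show that
$m\cdot\omega\in A$ for $\omega=h(\,\cdot\,u_{ij}^\pi)$. If $\G$ is
compact, we take $\K=\G$. Then $x\mapsto\omega\cdot x$ is normal and
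of finite rank, and there is nothing to prove.

Let $\G$ be non-compact and $\delta>0$. By Proposition \ref{key} and
Lemma \ref{single},
\begin{equation}\label{factor}
\|f\star\omega\|\le C\|y\cdot f\|+\delta\|f\|\qquad(f\in A).
\end{equation}
So, by the Hahn-Banach theorem, every contraction $x\in M$ satisfies
$$\omega\cdot x=n\cdot y+w\quad\text{for some $n\in A^{**}$, $w\in M$
with $\|n\|\le C$, $\|w\|\le\delta$}.$$
Let $(x_\gamma)$ be a weak$^*$ null net of contractions, with
corresponding elements $n_\gamma$ and $w_\gamma$. Every subnet has a
further subnet along which $n_\gamma\to n$ and $w_\gamma\to w$
weak$^*$. Then $n\cdot y=-w$. Since $m\in\topone$,
$$\langle m,n_\gamma\cdot y\rangle=\langle m\cdot n_\gamma,y\rangle
\longrightarrow\langle m\cdot n,y\rangle=-\langle m,w\rangle .$$
Hence $\limsup_\gamma|\langle m\cdot\omega,x_\gamma\rangle|\le
2\delta\|m\|$. As $\delta$ is arbitrary, $m\cdot\omega$ is weak$^*$
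continuous on bounded sets, and so belongs to $A$. The last assertion
follows from \cite[Theorem 17(I)]{HNR}.
\end{proof}

\section{Multipliers and co-amenability}

In this section, until Theorem \ref{main}, we assume that $\K$ is not
co-amenable. For $f\in L_1(\K)$, let $\Phi_f=(f\ot\iota)\Gamma_\K$ and
$\|f\|_{cb}=\|\Phi_f\|_{cb}\leq\|f\|$. For $x\in M$, we have
$\alpha(x\cdot f)=(\Phi_f\ot\iota)\alpha(x)$. Since $\alpha$ is
isometric,
\begin{equation}\label{cb}
\|x\cdot f\|\le\|f\|_{cb}\|x\|\qquad(x\in M).
\end{equation}

Put $\chi_\pi=d_\pi^{-1}\sum_jF_ju^\pi_{jj}$. If a finite dimensional
unitary corepresentation $U$ contains $\pi$ with multiplicity $m_\pi$,
we put
$$w_\pi=\frac{m_\pi d_\pi}{\sum_{\pi'}m_{\pi'}d_{\pi'}},\qquad
\chi_U=\sum_\pi w_\pi\chi_\pi,\qquad
t^\pi_{jk}=\frac{w_\pi}{d_\pi}F_j^{3/2}F_k^{-1/2}.$$
Then $\chi_{U\ot U'}=\chi_U\chi_{U'}$. A bar denotes the complex
conjugate of an operator, and tensor norms are minimal. Part (i) below
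is a Kesten type criterion (cf.\ Banica \cite{Ba}).

\begin{lemma}\label{kesten}
(i) There is a self-conjugate $U$ with $\|\chi_U\|<1$.

(ii) For every $U$, we have
$\bigl\|\sum_{\pi,j,k}t^\pi_{jk}\,u_{jk}^{\pi*}\ot
\overline{u_{jk}^{\pi*}}\bigr\|=\|\chi_U\|$.

(iii) $C(\K)$ has no non-zero finite dimensional representation.
\end{lemma}

\begin{proof}
(i) Suppose that $\|\chi_U\|=1$ for a self-conjugate $U$ containing
the trivial corepresentation. Choose unit vectors with
$\langle\chi_U\xi_l,\eta_l\rangle\to1$. As $\chi_U$ is a convex
combination of the contractions $u^\pi_{jj}$, one of which is the
unit, we get $\|u^\pi_{jj}\xi_l-\xi_l\|\to0$ for $\pi$ in $U$. By
unitarity, $\omega_{\xi_l}(u^\pi_{ij})\to\delta_{ij}$. If this held
for every such $U$, the counit would extend to a state on $C(\K)$.
Then $\K$ would be co-amenable \cite{BMT,BT}.

(ii) If $R_\K$ is the unitary antipode, then $\bar a\mapsto R_\K(a^*)$
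is a $*$-isomorphism from the conjugate algebra of $C(\K)$ onto
$C(\K)$. Applied to the second leg, it takes the sum to
$$\sum_{\pi,j,k}\frac{w_\pi}{d_\pi}F_j\,u^{\pi*}_{jk}\ot
u^{\pi*}_{kj}=\Gamma_\K(\chi_U)^* .$$

(iii) Suppose that $\theta$ is a unital finite dimensional
representation, and let $\mathrm{tr}$ be the normalized trace. For each
$\pi$, the matrix
$p^\pi_{jk}=\mathrm{tr}\,\theta(u_{jk}^{\pi*}u^\pi_{jk})$ is doubly
stochastic. Apply $\theta\ot\bar\theta$ to the sum in (ii), and test it
on the identity matrix. Since
$F_j^{3/2}F_k^{-1/2}\ge\frac32F_j-\frac12F_k$, we get
$\|\chi_U\|\ge\sum t^\pi_{jk}p^\pi_{jk}\ge1$ for all $U$. This
contradicts (i).
\end{proof}

We shall use two Cauchy-Schwarz inequalities for finite families of
operators. The first is due to Haagerup (cf.\ \cite[Chapter 7]{Pi}),
and the second is elementary:
\begin{align}
\Bigl\|\sum a_l\ot b_l\Bigr\|^2&\le
\Bigl\|\sum a_l\ot\bar a_l\Bigr\|\,\Bigl\|\sum b_l\ot\bar b_l\Bigr\|,
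\label{cs1}\\
\Bigl\|\sum a_l\ot\bar b_l\Bigr\|^2&\le
\Bigl\|\sum a_la_l^*\Bigr\|\,\Bigl\|\sum b_l^*b_l\Bigr\|.\label{cs2}
\end{align}

\begin{theorem}\label{small}
If $\K$ is not co-amenable, then there are $f_n\in L_1(\K)$ with
$\|f_n\|=1$ and $\|f_n\|_{cb}\to0$.
\end{theorem}

\begin{proof}
Take $U$ as in Lemma \ref{kesten}(i), put $\rho=\|\chi_U\|$, and fix
$\gamma>0$ with $e^{7\gamma}\rho<1$. Let $n$ be large, and let $w_\pi$
and $t^\pi_{jk}$ now refer to $U^{\ot n}$. Sums over $\pi$ run over
those with $w_\pi>0$, of which there are at most $(\dim U)^n$. Put
$\beta=e^{2n\gamma}$. The constants $C_1,C_2,C_3$ below are absolute.

{\it Step 1: typical indices.} Give the pair $(\pi,j)$ the probability
$w_\pi F^\pi_j/d_\pi$. Then $\log F_j^\pi$ is distributed as a sum of
$n$ independent copies of a fixed finitely valued random variable, say
of mean $\mu$. Since $U^{\ot n}$ is self-conjugate, $-\log F_i^\pi$
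has the same distribution when $(\pi,i)$ has probability
$w_\pi/(F_i^\pi d_\pi)$. Put
$$I_\pi=\{i:|\log F_i^\pi+n\mu|\le n\gamma\},\qquad
J_\pi=\{j:|\log F_j^\pi-n\mu|\le n\gamma\}.$$
Let $\mathcal P$ be the set of $\pi$ for which both $\sum_{i\in
I_\pi}F_i^{-1}$ and $\sum_{j\in J_\pi}F_j$ are at least $d_\pi/2$. By
the weak law of large numbers, $\sum_{\pi\in\mathcal P}w_\pi\ge1/2$
for large $n$. For $\pi\in\mathcal P$, the definitions give
\begin{equation}\label{typical}
|I_\pi|\le2\beta|J_\pi|,\qquad
F_j^{-1}\le\beta F_i\quad(i\in I_\pi,\ j\in J_\pi).
\end{equation}

{\it Step 2: a random functional.} With independent signs and
$c_\pi=(w_\pi/|J_\pi|)^{1/2}$, put
$$a=\sum_{\pi\in\mathcal P}\ \sum_{i\in I_\pi,\,j\in J_\pi}
c_\pi\eps^\pi_{ij}u^\pi_{ij},\qquad f=h(\,\cdot\,a).$$
By \eqref{schur}, $h(a^*a)$ does not depend on the signs and lies in
$[1/4,1]$. In particular, $\|f\|\le1$. The elements
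$x^\pi_{ij}=c_\pi u^{\pi*}_{ij}$, over the same indices, satisfy $\sum
x^\pi_{ij}x^{\pi*}_{ij}\le1$ and $\sum
x^{\pi*}_{ij}x^\pi_{ij}\le2\beta$, by unitarity and \eqref{typical}.
Lemma \ref{lift} gives $x(\eps)\in qM$ with
$\|x(\eps)\|\le2\sqrt{2\beta}$ and $\E f(x(\eps))=h(a^*a)$. Hence
$\E\|f\|\ge1/(12\sqrt\beta)$, and
\begin{equation}\label{lower}
\|f\|\ge\frac1{24\sqrt\beta}
\end{equation}
with probability at least $1/(24\sqrt\beta)$.

A $k\times l$ matrix of independent signs has norm at most $C_1(\sqrt
k+\sqrt l+n)$, except with probability at most $2e^{-n^2}$
\cite[Theorem 4.4.5]{Ve}. For large $n$, we have $2(\dim
U)^ne^{-n^2}<1/(24\sqrt\beta)$. So we can fix signs for which
\eqref{lower} holds and
\begin{equation}\label{signs}
\|(c_\pi\eps^\pi_{ij})_{i,j}\|^2\le\kappa w_\pi\quad(\pi\in\mathcal
P),\qquad\text{where }\kappa=C_2n^2\beta .
\end{equation}

{\it Step 3: the multiplier norm.} Let $x\in qM\ot M_N$ be a
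contraction, and write $\Delta=\Gamma_\K\ot\iota$. Put
$X^\pi_{ik}=(h\ot\iota)(\Delta(x)(u^\pi_{ik}\ot1))\in qM\ot M_N$. By
\eqref{schur}, we have $h(bu_{ik})=(F_iF_k)^{-1}h(u_{ik}b)$ for $b\in
qM$. Bessel's inequality for the two orthogonal systems in
\eqref{schur} therefore gives
\begin{equation}\label{bessel}
\sum_{\pi,i,k}d_\pi F_i\,X^\pi_{ik}X^{\pi*}_{ik}\le1,\qquad
\sum_{\pi,i,k}d_\pi F_i^2F_k\,X^{\pi*}_{ik}X^\pi_{ik}\le1 .
\end{equation}
Moreover,
$(h\ot\iota)(\Gamma_\K(b)(u_{ij}\ot1))=\sum_kh(bu_{ik})u_{jk}^*$ for
$b\in qM$, as one checks on coefficients. Thus
$\Delta(X^\pi_{ij})=\sum_ku^{\pi*}_{jk}\ot X^\pi_{ik}$, and
$$\Delta((\Phi_f\ot\iota)(x))=\sum_{\pi,j,k}u_{jk}^{\pi*}\ot
Y^\pi_{jk},\qquad
Y^\pi_{jk}=\sum_{i\in I_\pi}c_\pi\eps^\pi_{ij}X^\pi_{ik}.$$
Here $Y^\pi_{jk}=0$ unless $\pi\in\mathcal P$ and $j\in J_\pi$. By
\eqref{signs},
$$\sum_jY^\pi_{jk}Y^{\pi*}_{jk}\le\kappa w_\pi\sum_{i\in
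I_\pi}X^\pi_{ik}X^{\pi*}_{ik},$$
and the same holds with the adjoints on the left. Together with
\eqref{typical} and \eqref{bessel}, this gives
$$\sum_{\pi,j,k}\frac{d_\pi}{w_\pi F_j}Y^\pi_{jk}Y^{\pi*}_{jk}
\le\kappa\beta,\qquad
\sum_{\pi,j,k}\frac{d_\pi F_k}{w_\pi F_j^2}Y^{\pi*}_{jk}Y^\pi_{jk}
\le\kappa\beta^2 .$$
The geometric mean of the two weights is $1/t^\pi_{jk}$. So
\eqref{cs2} yields
$$\Bigl\|\sum_{\pi,j,k}(t^\pi_{jk})^{-1}\,Y^\pi_{jk}\ot
\overline{Y^\pi_{jk}}\Bigr\|\le\kappa\beta^{3/2}.$$
Since $\Delta$ is isometric, \eqref{cs1} and Lemma \ref{kesten}(ii)
give $\|f\|_{cb}^2\le\rho^n\kappa\beta^{3/2}$. By \eqref{lower},
$$\frac{\|f\|_{cb}}{\|f\|}\le C_3\,n\,\beta^{7/4}\rho^{n/2}
=C_3\,n\,(e^{7\gamma}\rho)^{n/2}\longrightarrow0 .\qedhere$$
\end{proof}

The functionals just constructed may converge weakly to zero. To obtain
a non-zero element of $A^{**}$, we concentrate them on small
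projections.

\begin{proposition}\label{annihilator}
If $\K$ is not co-amenable, then there is $m\in A^{**}\setminus A$
such that $m\cdot n=0$ for all $n\in A^{**}$.
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the set of bounded sequences $(f_l)$ in $L_1(\K)$
with $\|f_l\|_{cb}\to0$. If $g=f(\,\cdot\,u_{ij})$, then
$\Phi_g(x)=\sum_k\Phi_f(xu_{ik})u_{jk}^*$. If $g=f(u_{ij}^*\,\cdot\,)$,
then $\Phi_g(x)=\sum_ku_{jk}\Phi_f(u_{ik}^*x)$. By norm approximation,
$\mathcal S$ is therefore stable under multiplication by elements of
$C(\K)$ on either side.

Fix $\delta>0$. By Theorem \ref{small}, there is $(f_l)\in\mathcal S$
which is not norm null. The set
$$\mathcal J=\{b\in C(\K):\|f_l(\,\cdot\,bc)\|\to0\text{ for all }c\in
C(\K)\}$$
is a proper closed two-sided ideal. By Lemma \ref{kesten}(iii), the
quotient is infinite dimensional, so it contains a self-adjoint element
with infinite spectrum. Applying functional calculus to a self-adjoint
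lift, we find infinitely many positive elements outside $\mathcal J$
with orthogonal support projections. One of them, say $b$, has support
$e$ with $h(e)<\delta$. For some $c$, the sequence
$(f_l(\,\cdot\,bc))\in\mathcal S$ is not norm null. Repeat the
argument on the other side, and normalize a suitable term. We obtain
$g\in L_1(\K)$ and projections $e,e'\in qM$ such that
$$\|g\|=1,\quad\|g\|_{cb}<\delta,\quad g=g(e'\cdot e),\quad
h(e),h(e')<\delta .$$

Let $g_l$, $e_l$, $e'_l$ correspond to $\delta=1/l$. Choose
contractions $x_l\in e'_lMe_l$ with $g_l(x_l)=1$. Then $x_l\to0$ in
the strong$^*$ topology. A bounded strong$^*$ null sequence converges
to zero uniformly on any weakly convergent sequence in the predual
\cite[Lemma III.5.5]{Ta}. So $(g_l)$ is not weakly null, and it has a
weak$^*$ cluster point $m\ne0$ in $A^{**}$. For $n\in A^{**}$ and
$x\in M$, \eqref{cb} gives
$$|\langle g_l,n\cdot x\rangle|=|\langle n,x\cdot g_l\rangle|\le
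\|n\|\|x\|/l .$$
Hence $m\cdot n=0$. Since $A$ is faithful, $m\notin A$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $\G$ be a second countable locally compact quantum group with a
compact open quantum subgroup $\K$, and let $A=L_1(\G)$. Then the
following statements are equivalent:

(i) $\G$ is co-amenable.

(ii) $\K$ is co-amenable.

(iii) $\topone=A$.

(iv) $\toptwo=A$.

(v) $\{l_f:f\in A\}$ is norm closed in $LM(A)$.

(vi) $A^{**}\cdot A^*$ spans a norm dense subspace of $A^*$.
\end{theorem}

\begin{proof}
We saw in Section 2 that (ii) $\Longrightarrow$ (i) and (iii)
$\Longleftrightarrow$ (iv).

Assume (i). A BAI gives (v), and any of its weak$^*$ cluster points $E$
satisfies $E\cdot x=x$ for $x\in M$, which gives (vi). Since $A$ is
separable and weakly sequentially complete, Theorem \ref{centre} and
\cite[Theorem 34(i)]{HNR} give (iii). Explicitly, let $(e_l)$ be a
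sequential BAI and $m\in\topone$. Then $m\cdot e_l\in A$ and $m\cdot
e_l\to m$ weak$^*$, so $m\in A$.

Assume that (ii) fails. Since $f\mapsto l_f$ is injective, Theorem
\ref{small}, \eqref{cb} and the open mapping theorem show that (v)
fails. The element $m$ of Proposition \ref{annihilator} belongs to
$\topone\setminus A$ and annihilates $A^{**}\cdot A^*$. So (iii) and
(vi) fail as well.
\end{proof}

\section{Applications to discrete quantum groups and to
$A(SU(3))^{**}$}

For a discrete quantum group, we take for $q$ the support of the
counit, so that $\K$ is trivial and $h$ is the identity of $A$.

\begin{corollary}\label{discrete}
Let $\G$ be a countable discrete quantum group. Then $A=L_1(\G)$ is
strongly Arens irregular. If $\G$ is infinite, then there is a single
$y\in A^*$ with $A^{**}\cdot y=A^*$.
\end{corollary}

\begin{proof}
The first assertion is a case of Theorem \ref{main}. For the second,
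\eqref{factor} with $\omega=h$ and $\delta=1/2$ gives $\|f\|\le
2C\|y\cdot f\|$. Apply the Hahn-Banach theorem.
\end{proof}

The Drinfeld double of a compact quantum group $\K$ (cf.\
Podle\'s-Woronowicz \cite{PW}) has von Neumann algebra
$L_\infty(\K)\vot L_\infty(\widehat\K)$. It contains $\K$ as a compact
open subgroup, with $q$ the support of the counit in the second factor.

\begin{corollary}
Let $\K$ be a second countable compact quantum group, and let $\G$ be
either $\K$ or its Drinfeld double. Then $L_1(\G)$ is strongly Arens
irregular if and only if $\K$ is co-amenable.
\end{corollary}

For example, the convolution algebra of the quantum Lorentz group is
strongly Arens irregular. Those of the free orthogonal quantum groups
$O_N^+$ with $N\ge3$, and of their doubles, are not.

Lau-\"Ulger \cite[question 6f)]{LU} asked when the canonical map from
the right multiplier algebra $RM(A)$ into the topological centre
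$Z_t(\langle A^*A\rangle^*)$ is onto. Here $\langle A^*A\rangle$ is
the closed span of $A^*\cdot A$.

\begin{corollary}\label{luc}
If $\G$ is as in Theorem \ref{main} and co-amenable, then the
canonical map $RM(A)\to Z_t(\langle A^*A\rangle^*)$ is onto.
\end{corollary}

\begin{proof}
Let $m\in Z_t(\langle A^*A\rangle^*)$. For $f\in A$, define $\mu(f)\in
A^{**}$ by $\langle\mu(f),x\rangle=\langle m,x\cdot f\rangle$. Then
$\langle\mu(f)\cdot n,x\rangle=\langle m,n\cdot(x\cdot f)\rangle$ is
weak$^*$ continuous in $n$. So $\mu(f)\in\topone=A$. Thus $\mu\in
RM(A)$, and $m$ is its canonical image.
\end{proof}

If $G$ is a second countable locally compact group with a compact open
normal subgroup, then the normalized Haar measure of that subgroup
gives a projection $q\in VN(G)$ of the required kind. So Theorem
\ref{main} and Corollary \ref{luc} apply to $A(G)$.

\begin{remark}\label{su3}
{\rm It follows that $A(SU(3))$ is strongly Arens irregular. The
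opposite statement is reported in \cite[Section 6]{HNR} from a 2004
lecture of Losert. We know of no published proof of it.

In view of this conflict, we point out that the case $G=SU(3)$ can be
checked without Section 3. Here $M=N_l=N_r=\prod_\pi M_{d_\pi}$ and
$\varphi=\sum_\pi d_\pi\mathrm{Tr}_\pi$, where $\pi$ runs over the
irreducible representations of $G$. The $G$-invariant unit vector
$\Theta_\pi$ in $\pi\ot\bar\pi$ satisfies
$\omega_{\Theta_\pi}\circ\Gamma=1$, the identity of $A(G)$. Let $p$ be
a finite sum of minimal central projections. By \eqref{inv},
$$(\iota\ot\mathrm{Tr}_{\bar\pi})\Gamma(p)\le\varphi(p)/d_\pi .$$
So $\Theta_\pi$ is itself admissible as soon as
$d_\pi\ge\varphi(p)$. Lemma \ref{admissible} then gives $\|f\|\le
4|f|_\infty$ for all $f\in A(G)$. The proofs of Lemma \ref{single} and
Theorem \ref{centre}, with $\omega=1$, finish the argument.}
\end{remark}

We close with the state of the problems discussed above.

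$\bullet$ The topological centre problem is settled by Theorem
\ref{main} for all second countable locally compact quantum groups
with a compact open quantum subgroup.

$\bullet$ By Corollary \ref{luc} and Remark \ref{su3}, the groups
$SU(3)\times\mathbb Z$ and $SU(3)$ do not provide the counterexamples
to questions 6f) and 6i) of \cite{LU} stated in \cite[Proposition 36
and the last assertion of Corollary 38]{HNR}. The results of
\cite{HNR} that we have used do not depend on these examples.

$\bullet$ We have not proved the equivalence of co-amenability and
strong Arens irregularity for arbitrary locally compact quantum groups.
The compact open subgroup enters both directions. It supplies the
minimal projections of Section 3 and the finite dimensional
corepresentations of Section 5.

\end{document}
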